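\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}-\arabic{equation}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\eq}[1]{eq.~(\ref{#1})}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\ZZ}{{\mathcal Z}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\dd}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\1}{{\bf 1}}
\newcommand{\ts}{{\tilde\sigma}}
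\DeclareMathOperator*{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\def\br{\begin{remark}\rm\small}
\def\er{\end{remark}}

\begin{document}

\begin{center}
\begin{Large}
\textbf{Partition functions for Orthogonal and Symplectic\\[8pt]
Matrix Models and Isomonodromic Tau functions}
\end{Large}\\
\bigskip
Claude. Autonomous unpublished manuscript\\
\bigskip\bigskip
{\bf Abstract}
\end{center}
The partition functions of the real symmetric ($\beta=1$) and quaternion
self-dual ($\beta=4$) matrix models with semiclassical weights, hard edges
included, are shown to equal, up to an explicit elementary factor, isomonodromic
tau functions of a rational differential system with orthogonal structure group.
Its rank and monodromy do not depend on the size of the random matrix, and the
Hermitian partition function is a tau function for the same monodromy data.

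\section{Introduction}
Bertola, Eynard and Harnad \cite{BEH1} showed that the partition function of the
Hermitian one-matrix model with polynomial potential is the Jimbo--Miwa--Ueno tau
function \cite{JMU} of a $2\times2$ differential system. They later extended
this to semiclassical weights, that is, weights with rational logarithmic
derivative, on contours with hard edges \cite{BEH2}. Similar identities are now
known for Toeplitz determinants \cite{BG}, for the determinants of Cauchy
biorthogonal and multiple orthogonal polynomials \cite{B}, and for the
two-matrix model \cite{BM}. The matrix models in all these works have unitary
symmetry ($\beta=2$).

Much less is known for the other two Dyson classes. Their partition functions are
Pfaffians. They are tau functions of the Pfaff lattice \cite{AHvM} and satisfy
differential equations that couple different matrix sizes \cite{AvM}. Their
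correlation kernels can be expressed through those for $\beta=2$, with corrections
of finite rank \cite{AFNvM,TW,Widom}. Certain one-interval gap probabilities for
classical weights have been written in terms of Painlev\'e tau functions \cite{FW}.
Closest to the present work are the Riemann--Hilbert problems for
skew-orthogonal polynomials found by Pierce \cite{Pierce} for $\beta=1$ and by
Little \cite{Little}, together with a Lax pair, for $\beta=4$. These concern
polynomial potentials on the whole real line. (See also \cite{BGS} for a modified
Riemann--Hilbert problem for conformal blocks with $c=-2$, the central charge of
these ensembles.) To our knowledge, no counterpart of the theorem of
\cite{BEH1,BEH2} has been obtained for $\beta=1$ or $4$.

The aim of this paper is to prove one (Thm.~\ref{mainthm}). To a potential $V$
whose derivative is rational, with numerator of degree $r$, we attach an
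isomonodromic system with monodromy in $SO(2r+2,\C)$. The partition functions for
$\beta=1,2,4$ and for all matrix sizes $n$, even or odd, turn out to be the tau
functions of Schlesinger transforms of this single system. For example, let $V$ be
a polynomial with $V'=u\,(x-\xi_1)\cdots(x-\xi_d)$. Then the tau function of the
$SO(2d+2,\C)$ system for $\beta=1$ is
\begin{equation}
u^{\frac n2-\frac d8}\;\e^{\frac12\sum_j V(\xi_j)}
\int_{\mathbb R^n}\prod_{i<j}|x_i-x_j|\prod_{i=1}^n\e^{-V(x_i)}\dd x_i\ ,
\end{equation}
whenever the integral converges. Complex contours and hard edges are allowed, so
the result also covers gap probabilities on any finite union of intervals
(Cor.~\ref{gap}). We assume that the weight is integrable at its algebraic
singularities and, when it behaves like a power at infinity, that this power is
non-resonant.

The difficulty is that multiplication by $x$ is not self-adjoint for the skew
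forms of these ensembles, so that there is no Hankel structure and no three-term
recursion. We show that self-adjointness is restored by taking a fractional
integral of order $\frac12$ for $\beta=1$, and of order $-\frac12$ for $\beta=4$
(Thm.~\ref{hankel}). This integral is the middle convolution of Katz \cite{Katz}
with parameter $-1$. For Fuchsian systems it is known to exchange symplectic and
orthogonal monodromy \cite{DR} and to respect isomonodromic deformations
\cite{HF}, although we do not use these results. From there we follow the strategy
of \cite{B}: we compute the tau function of a triangular system for $n=0$, and
reach general $n$ by the Schlesinger transformations of \cite{JM}.

\section{Skew moment functionals for semiclassical weights}
Let $S\subset\C$ be a finite set, and let the potential be
$V=V_\infty+\sum_{c\in S}V_c$, where
\begin{equation}
V_\infty(x):=\sum_{K=1}^{d+1}u_K\frac{x^K}{K}\ ,\qquad
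V_c(x):=\sum_{K=1}^{m_c-1}\frac{u_{c,K}}{K(x-c)^K}-a_c\ln(x-c)\ ,
\end{equation}
with $d\geq-1$ and $m_c\geq1$. A point $c$ is called {\em simple} if $m_c=1$ and
{\em irregular} otherwise. The leading coefficients $u:=u_{d+1}$ and
$u_c:=u_{c,m_c-1}$ are assumed nonzero. By convention $u_c:=1$ at a simple point.
If $d=-1$ we set $u:=1$ and assume that $2\sum_ca_c\notin\Z$.

The deformation parameters are the coefficients $u_K$, $u_{c,K}$ and the positions
$c$. The exponents $a_c$ are kept fixed. We write $\dd$ for the differential in
these parameters at fixed $x$, and a prime for $\partial_x$. All statements are local
in the parameters, with branches fixed. Set
\begin{equation}
B:=\prod_{c\in S}(x-c)^{m_c}\ ,\qquad A:=BV'\ ,\qquad b:=\deg B\ ,\qquad
r:=\deg A=b+d\ ,
\end{equation}
and assume $r\geq1$. For $\sigma\in\frac12+\Z$ define the weights
\begin{equation}
w_\sigma:=\e^{-V}B^{-\sigma}\ .
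\end{equation}

An {\em end} is either a simple point, or one of the sectors at a pole of $V$ in
which $\Re V\to+\infty$. The contour $\gamma$ is a finite ordered list of oriented
arcs in $\C\setminus S$, each joining two ends. Each arc carries a complex constant,
and $\varkappa(x)$ denotes the constant of the arc on which $x$ lies. We write
$y\prec z$ if $y$ lies on an earlier arc than $z$, or earlier on the same arc. With
$\Delta(\underline x):=\prod_{i<j}(x_j-x_i)$, the {\em partition functions} are
\begin{equation}\label{partit}
\ZZ^{(\beta)}_n:=\int_{x_1\prec\dots\prec x_n}\!\!\Delta(\underline x)^\beta
\prod_{i=1}^n\mu_\beta(x_i)\,\dd x_i\ ,\qquad
\mu_1:=\varkappa\,w_{1/2}\ ,\quad \mu_2:=\varkappa^2\e^{-2V}\ ,\quad
\mu_4:=\varkappa^2w_{-1/2}^2\ .
\end{equation}
For positive weights on the real line these are the usual eigenvalue integrals,
divided by $n!$. The three weights are related as in \cite{AFNvM}. For a given
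$\beta$ this is no restriction, since powers of $B$ can be absorbed in the exponents.

We call the exponents {\em admissible} if at every simple point
\begin{equation}
\Re a_c>-\tfrac12\quad(\beta=1,2)\ ,\qquad\qquad \Re a_c>-1\quad(\beta=4)\ .
\end{equation}
This just says that $\mu_\beta$ is integrable there. A {\em hard edge} is a simple
point with $a_c=\frac12$, $0$, $-\frac12$ for $\beta=1$, $2$, $4$ respectively. We call
the exponents {\em generic} if $\Re a_c>2$ and $2a_c\notin\Z$ at every simple point.
Our identities will be proved for generic exponents and then continued
analytically to the connected set of admissible ones.

Let $\sgn(y,z)$ be $+1$ if $y\prec z$ and $-1$ if $z\prec y$. We use the bilinear
functionals
\begin{equation}\label{Lm}
\begin{gathered}
\LL_m(F,G):=\frac1{m!}\int_\gamma\int_\gamma\sgn(y,z)\,(z-y)^m\,
\varkappa(y)F(y)\,\varkappa(z)G(z)\,\dd y\,\dd z\ ,\qquad m\geq0\ ,\\
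\LL_{-1}(F,G):=2\int_\gamma\varkappa^2FG\,\dd x\ ,\qquad
\LL_{-2}(F,G):=\int_\gamma\varkappa^2(F'G-FG')\,\dd x\ .
\end{gathered}
\end{equation}
They satisfy $\LL_m(G,F)=(-1)^{m+1}\LL_m(F,G)$. For $m\geq-1$, integration by parts
gives
\begin{equation}\label{parts}
\LL_m(F',G)=\LL_{m-1}(F,G)\ ,\qquad \LL_m(F,G')=-\LL_{m-1}(F,G)
\end{equation}
for functions that vanish at the ends. The three ensembles are treated together
by means of the following notation, in which $\epsilon=\sigma+\ts$.
\begin{equation}\label{table}
\begin{array}{c|cccc}
\beta&\sigma&\ts&\epsilon&N\\ \hline
1&1/2&1/2&1&n\\
2&1/2&-1/2&0&n\\
4&-1/2&-1/2&-1&2n
\end{array}
\qquad\qquad
\mathfrak M:=\Big[\LL_{\epsilon-1}\big(x^iw_\sigma,x^jw_\ts\big)\Big]_{0\leq i,j<N}\ .
\end{equation}
The formulas of de Bruijn \cite{dB} and Heine then read
\begin{equation}\label{debruijn}
\ZZ_n^{(1)}=\Pf\mathfrak M\quad(n\ \hbox{even})\ ,\qquad
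\ZZ_n^{(2)}=2^{-n}\det\mathfrak M\ ,\qquad \ZZ_n^{(4)}=(-1)^n\Pf\mathfrak M\ .
\end{equation}
For odd $n$, $\ZZ^{(1)}_n$ is the Pfaffian of $\mathfrak M$ bordered by the moments
$\int_\gamma x^i\mu_1\,\dd x$.

We also need a basis of contours. Fix one end, at infinity if $d\geq0$, and join it
by disjoint simple arcs to one end at each of the other points of $S$. At each
irregular point add the $m_c-1$ loops joining consecutive sectors. If $d\geq 1$, add
$d$ arcs joining consecutive sectors at infinity. This gives $r$ arcs
$\Gamma_1,\dots,\Gamma_r$, which have the following standard property
(cf.~\cite{BEH2,MR}).

\begin{lemma}\label{periods}
Let $v$ be one of the weights $w_\sigma$, integrable at the simple points, and let
$f\in\C[x]$. The periods $\int_{\Gamma_j}fv\,\dd x$ all vanish if and only if
$fv=(gBv)'$ for some $g\in\C[x]$. They define an isomorphism from the polynomials of
degree $<r$ onto $\C^r$.
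\end{lemma}
{\bf Proof}. Since $gBv$ vanishes at the ends, the condition is sufficient.
Conversely, each end $o$ singles out a solution $g=(Bv)^{-1}\int_o^xfv$ of the
equation $(gBv)'=fv$. If $o$ is a simple point, $g$ is holomorphic there. If $o$ is a
sector, $g$ is bounded (at infinity, of polynomial growth) in the closed subsectors
of the concentric sector of triple opening. When the periods vanish, these
solutions are continuations of one another along the $\Gamma_j$. They therefore define an
entire function of polynomial growth. Finally, $(gBv)'/v$ has degree exactly
$\deg g+r$, which gives the last statement. Q.E.D.

\medskip
The $\Gamma_j$ may be replaced by any independent constant linear combinations of
them. By Cauchy's theorem, integration against $\mu_1$ over $\gamma$ is such a
combination. When $\beta=1$ and $n$ is odd we take it as $\Gamma_1$. (If this
combination is zero, then $\ZZ_n^{(1)}\equiv0$ for odd $n$, and we exclude this case.)

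\subsection{Integrals of half-integer order}
Let $F$ be a polynomial multiple of an integrable weight $w_\sigma$, and let
$s=\frac12,\frac32,\dots$. Factorials of non-integers are defined by the Gamma function.
\begin{definition}
$I^sF$ is the row vector of $r+1$ formal series at $x=\infty$, numbered $0,\dots,r$,
obtained from the Euler integral
\begin{equation}\label{euler}
\frac1{(s-1)!}\int(x-y)^{s-1}F(y)\,\dd y
\end{equation}
as follows. For the component $j\geq1$, expand the kernel in powers of $y/x$ and
integrate over $\Gamma_j$. For the component $0$, integrate from $\infty$ to $x$ within a
fixed sector where $\Re V\to+\infty$, and take the asymptotic expansion. (If $d=-1$,
apply instead the rule $x^\lambda\mapsto\frac{\lambda!}{(\lambda+s)!}x^{\lambda+s}$ to the
expansion of $F$.) We also set $I^{-1/2}F:=\partial_xI^{1/2}F$.
\end{definition}
The leading terms, found by Watson's lemma for the component $0$, are
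\begin{equation}\label{lead}
(I^sF)_0={\rm const}\cdot(ux^d)^{-s}F(x)\big(1+\mathcal O(x^{-1})\big)\ ,\qquad
(I^sF)_j=\frac{x^{s-1}}{(s-1)!}\Big(\int_{\Gamma_j}F\,\dd y+\mathcal O(x^{-1})\Big)\ .
\end{equation}
Here and below, ``const'' is nonzero and independent of the deformation parameters.
It follows directly from the definition that
\begin{equation}\label{multx}
x\,I^sF=I^s(yF)+s\,I^{s+1}F\ ,\qquad \partial_xI^{s+1}F=I^sF\ ,
\end{equation}
and, if $F$ vanishes at the ends, that
\begin{equation}\label{relation}
I^{s+1}F'=I^sF\ ,\qquad \dd(I^sF)=I^s(\dd F)\ .
\end{equation}

In the rest of this subsection the exponents are generic. Define
\begin{equation}
\NN:={\rm span}\{I^s(fw_{1/2})\}\ \subset\ \widehat\NN:={\rm span}\{I^s(fw_{3/2})\}\ ,
\qquad f\in\C[y]\ ,\quad s\geq\tfrac12\ .
\end{equation}
By eqs.~(\ref{multx}) and (\ref{relation}), these are $\C[x]$-modules, and
$\partial_x$ and $\dd$ map $\NN$ into $\widehat\NN$. Moreover $\NN$ contains the vectors
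$I^{-1/2}(fw_{-1/2})$.

\begin{lemma}\label{reduce}
Let $v$ be $w_{1/2}$ or $w_{3/2}$, and let $\varphi=\sum_{k=0}^mI^{k+1/2}(f_kv)$. If the
components $1,\dots,r$ of $\varphi$ are $\mathcal O(x^{-1/2})$, then the relations
$I^{s+1}F'=I^sF$, $F\in\C[y]Bv$, reduce the sum to a single term $I^{1/2}(fv)$. If they
are $\mathcal O(x^{-3/2})$, it reduces further to $I^{-1/2}(gBv)$.
\end{lemma}
{\bf Proof}. If $m\geq1$, the coefficient of $x^{m-1/2}$ shows that the periods of
$f_mv$ vanish. By Lemma \ref{periods} the last term can then be absorbed in the
previous one, and we repeat. Under the stronger hypothesis the same step applies
for $m=0$. Q.E.D.

\medskip
The next theorem is the basis of the whole construction.
\begin{theorem}\label{hankel}
The formula
\begin{equation}\label{form}
\langle I^sF,I^tG\rangle:=(-1)^{t-\frac12}\,\LL_{s+t-1}(F,G)
\end{equation}
defines an antisymmetric bilinear form on $\widehat\NN$, for which
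\begin{equation}\label{selfadj}
\langle x\varphi,\psi\rangle=\langle\varphi,x\psi\rangle\ .
\end{equation}
For $\varphi,\psi\in\NN$, depending holomorphically on the parameters,
\begin{equation}\label{flat}
\langle\varphi',\psi\rangle+\langle\varphi,\psi'\rangle=0\ ,\qquad
\dd\langle\varphi,\psi\rangle=\langle\dd\varphi,\psi\rangle+\langle\varphi,\dd\psi\rangle\ .
\end{equation}
\end{theorem}
{\bf Proof}. If $\varphi=0$ in Lemma \ref{reduce}, its component $0$ shows that $f=0$.
Hence all linear relations among the generators of $\widehat\NN$ follow from linearity
in $F$ and from $I^{s+1}F'=I^sF$. By \eq{parts}, formula (\ref{form}) respects these
relations. The form is therefore well defined, and the formula remains valid on
the vectors $I^{-1/2}(fw_{-1/2})$. Exchanging the arguments multiplies it by
$(-1)^{s-t}(-1)^{s+t}=-1$.

Let $m=s+t-1$. By \eq{Lm} we have
$\LL_m(yF,G)-\LL_m(F,zG)=-(m+1)\LL_{m+1}(F,G)$. Using \eq{multx} we find
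\begin{equation}
\langle xI^sF,I^tG\rangle-\langle I^sF,xI^tG\rangle
=(-1)^{t-\frac12}\big(s+t-(m+1)\big)\LL_{m+1}(F,G)=0\ .
\end{equation}
The first identity in (\ref{flat}) is \eq{parts}. The second follows by
differentiating under the integral sign; there are no boundary terms because the
integrands vanish at the ends. Q.E.D.

\medskip
Thus $\mathfrak M$ is, up to sign, the Gram matrix of the vectors
$I^\sigma(y^iw_\sigma)$ and $I^\ts(y^jw_\ts)$, for a form that is the same in all
three ensembles. We next show that $\NN$ has finite rank. For $\sigma=\pm\frac12$ let
\begin{equation}
\Lambda_\sigma:=\diag\big(\e^{-V}x^{-\sigma r},x^\sigma,\dots,x^\sigma\big)\ .
\end{equation}
By \eq{lead}, for each $k\geq0$ there is a unique polynomial
$\pi_k={\rm const}\cdot u^\sigma y^k+\dots$ such that
\begin{equation}\label{Pik}
\Pi^\sigma_k:=I^\sigma(\pi_kw_\sigma)=\big((x^k,0,\dots,0)+\mathcal O(x^{-1})\big)\Lambda_\sigma\ .
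\end{equation}
Let $f_1,\dots,f_r$ be the polynomials of degree $<r$ with
$\int_{\Gamma_k}f_jw_\sigma\,\dd y=\delta_{jk}$. Let $\Phi_\sigma$ be the square matrix
whose row $0$ is $\Pi_0^\sigma$, and whose row $j\geq1$ is $\sigma!\,I^{\sigma+1}(f_jw_\sigma)$
minus the unique combination of the $\Pi_k^\sigma$ for which
\begin{equation}\label{Phi}
\Phi_\sigma=Y_\sigma\Lambda_\sigma\ ,\qquad Y_\sigma=\1+\mathcal O(x^{-1})\ .
\end{equation}
\begin{proposition}\label{basis}
For either sign of $\sigma$, the rows of $\Phi_\sigma$ form a basis of $\NN$ over $\C[x]$.
\end{proposition}
{\bf Proof}. The rows lie in $\NN$ and are independent. Any $\varphi\in\NN$ equals
$p\,\Phi_\sigma$, where $p$ is a row of Laurent series in $x^{-1}$. After subtracting
the polynomial part, we may assume that $p=\mathcal O(x^{-1})$. Then
$\varphi=I^\sigma(fw_\sigma)$ by Lemma \ref{reduce}, and \eq{Pik} forces $f=0$. Q.E.D.

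\subsection{Differential system}
Fix $\beta$, and let $\varphi_i$ and $\tilde\varphi_j$ be the rows of $\Phi_\sigma$ and
$\Phi_\ts$. We collect the moments of the form (\ref{form}) in a formal series, and
use it to build a matrix of size $2r+2$:
\begin{equation}\label{Psi0}
X_{ij}(x):=\sum_{k\geq0}\frac{\langle x^k\varphi_i,\tilde\varphi_j\rangle}{x^{k+1}}\ ,\qquad
\Psi^{(\beta)}_0:=\begin{bmatrix}\1&X\\0&\1\end{bmatrix}
\begin{bmatrix}\Phi_\sigma&0\\0&(\Phi_\ts^t)^{-1}\end{bmatrix}\ .
\end{equation}
By \eq{multx}, each moment is a finite combination of integrals
$\LL_m(fw_\sigma,gw_\ts)$ with $m\geq\epsilon-1$. These integrals, and the periods of
$w_\sigma$ and $w_\ts$, converge for all admissible exponents. Hence $\Psi_0^{(\beta)}$ is
defined for all of them, and its coefficients are holomorphic in the $a_c$.

We label the rows and columns by $0,\dots,r,\bar0,\dots,\bar r$ and set
\begin{equation}
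\begin{gathered}
H:=\diag(1,0,\dots,0;\,-1,0,\dots,0)\ ,\qquad J:=\begin{bmatrix}0&\1\\ \1&0\end{bmatrix}\ ,\\
L_0:=\diag(-\sigma r,\sigma,\dots,\sigma;\ \ts r,-\ts,\dots,-\ts)\ .
\end{gathered}
\end{equation}
A matrix $\Psi$ is called {\em orthogonal} if $\Psi J\Psi^t=J$.

\begin{definition}\label{iso}
Let $\Psi=Y_\infty\,\e^{-VH}x^L$, where $Y_\infty=\1+\mathcal O(x^{-1})$ is a formal series
and $L$ is constant and diagonal. Define $\DD$ and $\UU$ by
\begin{equation}\label{lax}
\Psi'=\DD\,\Psi\ ,\qquad \dd\Psi=\UU\,\Psi\ .
\end{equation}
We call $\Psi$ {\em isomonodromic} if the following hold.
\begin{enumerate}
\item[(i)] $B\DD$ and $B\,\UU$ are polynomials in $x$.
\item[(ii)] At each irregular point $c$, the equation $\Psi'=\DD\Psi$ has a formal
solution $Y_c\,\e^{-VH}$, with $Y_c$ an invertible power series in $x-c$, and
$\UU+Y_cHY_c^{-1}\dd V$ has no pole at $c$.
\item[(iii)] At each simple point $c$, $\UU+\DD\,\dd c$ has no pole.
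\end{enumerate}
\end{definition}
These are the deformation equations of \cite{JMU}. They express the constancy of the
generalized monodromy of the rational operator $\partial_x-\DD$. The eigenvalue $0$
of $H$ is repeated, and the simple points may be resonant, but such features are
already present in \cite{B,BEH2,BM}.

\begin{theorem}\label{thsystem}
For all admissible exponents, $\Psi_0^{(\beta)}$ is isomonodromic, with $L=L_0$ and
\begin{equation}\label{trD0}
\Tr\big(\DD_0^2\big)=2V'^2+\frac{2\epsilon A'+\frac12B''}{B}\ .
\end{equation}
It is orthogonal for $\beta=1,4$. The three matrices $\Psi_0^{(\beta)}$, where they are
all defined, differ by polynomial left factors of determinant $1$.
\end{theorem}
The proof is given in Appendix \ref{A}. The matrix size enters only through a
shift of the exponents at infinity.

\begin{definition}\label{Psin}
Let $k:=NH$, except that for $\beta=1$ and $n$ odd the entries $k_1$ and $k_{\bar1}$ are
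changed to $-1$ and $+1$. We define $\Psi_n^{(\beta)}:=R\,\Psi_0^{(\beta)}$, where $R(x)$ is
the polynomial matrix, if one exists, for which
\begin{equation}\label{Rn}
R\,\Psi_0^{(\beta)}=\big(\1+\mathcal O(x^{-1})\big)\,\e^{-VH}x^{L_0+k}\ .
\end{equation}
The corresponding matrix in \eq{lax} is denoted by $\DD_n$.
\end{definition}
Here $\det R=1$, so $R$ is a Schlesinger transformation. The monodromy and Stokes
matrices are therefore the same for all $n$ and all $\beta$.

\subsection{Tau functions}
At infinity and at each irregular point, write the formal solution as
$\widehat Y_c\,\e^{T_c}$. Here $\widehat Y_c$ is a power series in the local parameter, and
$T_c=-V_cH$, with a constant diagonal multiple of $\ln x$ added when $c=\infty$. The
isomonodromic tau function \cite{JMU} is given by
\begin{equation}\label{tau}
\dd\ln\tau_{IM}:=-\!\!\sum_{c\ {\rm irregular\ or}\ \infty}\ \res_{x=c}
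\Tr\big(\widehat Y_c^{-1}\widehat Y_c'\,\dd T_c\big)
+\frac12\sum_{c\ {\rm simple}}\res_{x=c}\Tr\big(\DD^2\big)\,\dd c\ .
\end{equation}
For an orthogonal system the normalized invariant form is $\frac12\Tr$. The natural
tau function is then (see \cite{BDH})
\begin{equation}
\tau_O:=\tau_{IM}^{1/2}\ .
\end{equation}

We need two facts about these functions, both proved in Appendix \ref{B}. The first
gives the value at $n=0$. Order the set $S\cup\{\infty\}$ with $\infty$ last, let
$\xi_1,\dots,\xi_r$ be the roots of $A$, and put
\begin{equation}\label{EF}
\begin{gathered}
\mathcal E:=\exp\Big(-\sum_{j=1}^rV(\xi_j)\Big)\ ,\\
\mathcal F:=u^{-\frac{b+r}8}\prod_{c\in S}u_c^{\frac{m_c}8}
\prod_{c<c'<\infty}(c-c')^{\frac{m_cm_{c'}}4}\,
\exp\Big(\sum_{c<c'\leq\infty}\res_{x=c}V_c'\,V_{c'}\Big)\ .
\end{gathered}
\end{equation}
These factors depend only on $V$. For a polynomial potential, $\mathcal F=u^{-d/8}$.
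\begin{proposition}\label{tau0}
The tau function of $\Psi_0^{(\beta)}$ is
$\tau_{IM,0}={\rm const}\cdot\mathcal F^2\mathcal E^{-\epsilon}$.
\end{proposition}

The second fact is the determinant formula of Jimbo and Miwa \cite{JM}. We include
a proof because their genericity assumptions do not hold here. Let $\Psi$ be
isomonodromic, and let $W$ be the $\C[x]$-span of the rows of $Y_\infty$. Let $e_i$ denote the
unit row vectors. For $l\geq0$, $W$ contains a unique vector of the form
$x^le_i+\mathcal O(x^{-1})$. Given a traceless diagonal integer matrix $k$, form the
square matrix with rows $(i,l)$, $0\leq l<k_i$, and columns $(j,m)$, $1\leq m\leq-k_j$,
whose entry is the coefficient of $x^{-m}e_j$ in this vector. Let $\Delta_k$ be its
determinant.
\begin{proposition}\label{JMprop}
A polynomial matrix $R$ with $RY_\infty=(\1+\mathcal O(x^{-1}))x^k$ exists if and only
if $\Delta_k\neq0$. It is then unique, $R\Psi$ is isomonodromic, and
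$\tau_{IM}(R\Psi)={\rm const}\cdot\Delta_k\,\tau_{IM}(\Psi)$.
\end{proposition}

We can now prove the main result.
\begin{theorem}\label{mainthm}
Let the exponents be admissible and $n\geq0$. The matrix $\Psi_n^{(\beta)}$ exists
exactly where $\ZZ_n^{(\beta)}\neq0$. It is isomonodromic, and it is orthogonal for
$\beta=1,4$. Up to factors independent of the deformation parameters,
\begin{equation}\label{main}
\tau^{(1)}_{O,n}=\mathcal F\,\Big(\frac{u^n}{\mathcal E}\Big)^{\frac12}\ZZ^{(1)}_n\ ,\qquad
\tau^{(4)}_{O,n}=\mathcal F\,\Big(\frac{\mathcal E}{u^{2n}}\Big)^{\frac12}\ZZ^{(4)}_n\ ,\qquad
\tau^{(2)}_{IM,n}=\mathcal F^2\,\ZZ^{(2)}_n\ .
\end{equation}
\end{theorem}
{\bf Proof}. We compute $\Delta_k$ for $\Psi=\Psi_0^{(\beta)}$ and the shift $k$ of
Def.~\ref{Psin}. Since $\Delta_k$ and $\ZZ_n^{(\beta)}$ are holomorphic in the exponents, we may take these
to be generic. By \eq{Psi0}, the elements of $W$ are the pairs
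\begin{equation}
\big(\varphi\Lambda_\sigma^{-1},\,\chi\big)\ ,\qquad \varphi=p\,\Phi_\sigma\ ,\qquad
\chi=(pX+q)\,(Y_\ts^t)^{-1}\ ,
\end{equation}
where $p$ and $q$ are polynomial rows. Write $[x^{-1}]$ for the coefficient of $x^{-1}$.
For any $\psi=\tilde p\,\Phi_\ts\in\NN$, \eq{selfadj} gives
\begin{equation}\label{pairing}
[x^{-1}]\ \chi\,\big(\psi\Lambda_\ts^{-1}\big)^t=[x^{-1}]\ (pX+q)\,\tilde p^{\,t}
=\langle\varphi,\psi\rangle\ .
\end{equation}
By \eq{Pik}, the vector $x^le_0+\mathcal O(x^{-1})$ of $W$ is a pair with
$\varphi=\Pi^\sigma_l$ and $\chi=\mathcal O(x^{-1})$. Taking $\psi=\Pi_m^\ts$ in
\eq{pairing}, we see that its coefficient of $x^{-m-1}e_{\bar0}$ is
$\langle\Pi^\sigma_l,\Pi^\ts_m\rangle$. For $k=NH$ it follows that
\begin{equation}\label{Deltaeven}
\Delta_k=\det\big[\langle\Pi^\sigma_l,\Pi^\ts_m\rangle\big]_{0\leq l,m<N}
={\rm const}\cdot u^{\epsilon N}\det\mathfrak M\ ,
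\end{equation}
since the polynomials $\pi_l$ are triangular combinations of the monomials.

For $\beta=1$ and odd $n$ there is one more row and one more column. The new column
contains the coefficients of $x^{-1}e_1$. By \eq{lead} and our choice of $\Gamma_1$,
these are
\begin{equation}
\nu_l=\frac1{(-1/2)!}\int_\gamma\pi_l\,\mu_1\,\dd y\ .
\end{equation}
The new row comes from the vector $e_{\bar1}+\mathcal O(x^{-1})$, for which
$\varphi=0$. Its entry in the new column is therefore $0$. By \eq{pairing} with
$\psi=\Pi_m^{1/2}$, its coefficient of $x^{-m-1}e_{\bar0}$ is $-\nu_m$. Hence
\eq{Deltaeven} holds with $\mathfrak M$ replaced by the bordered matrix.

By \eq{debruijn}, $\Delta_k$ is thus a constant multiple of
\begin{equation}
u^n\big(\ZZ_n^{(1)}\big)^2\ ,\qquad\ZZ_n^{(2)}\ ,\qquad u^{-2n}\big(\ZZ_n^{(4)}\big)^2
\end{equation}
in the three cases. Thm.~\ref{thsystem} and Props.~\ref{tau0} and \ref{JMprop} now
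give every assertion except orthogonality. For $\beta=1,4$, the matrix
$\Psi_nJ\Psi_n^t=RJR^t$ is a polynomial. The diagonal factor in \eq{Rn} is orthogonal,
so this polynomial is $J+\mathcal O(x^{-1})$, and hence equals $J$. Q.E.D.

\medskip
The elementary factors in \eq{main} do not depend on the positions of the hard edges.
\begin{corollary}\label{gap}
Let $\beta=1$ or $4$, and let $c$ be a hard edge. Then
\begin{equation}
\frac{\partial}{\partial c}\ln\ZZ_n^{(\beta)}=\frac{\partial}{\partial c}\ln\tau^{(\beta)}_{O,n}
=\frac14\res_{x=c}\Tr\big(\DD_n^2\big)\ .
\end{equation}
\end{corollary}
{\bf Proof}. The function $U:=-\ln w_\sigma$ is regular at $c$. Substituting
$V'=U'-\sigma B'/B$ in \eq{trD0} gives
$\frac12\Tr(\DD_0^2)=U'^2+2\sigma U''-\frac14(B'/B)'$, which has no residue at $c$. So
$\tau_{O,0}$ is independent of $c$, and the claim follows from \eq{main}. Q.E.D.

\medskip
Cut the support of a semiclassical weight on the real line at points
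$c_1<\dots<c_p$, and give $\varkappa$ a different value on each piece. Then
$\ZZ_n^{(\beta)}$ is, up to normalization, the generating function for the numbers of
eigenvalues in the pieces. By Cor.~\ref{gap}, as a function of the $c_j$ it is exactly
an isomonodromic tau function. For the Gaussian and Laguerre ensembles the
structure group is $SO(2p+4,\C)$, whatever the value of $n$.

\br
When $k=NH$, the first half of row $0$ of $\Psi_n^{(\beta)}$ is $I^\sigma(fw_\sigma)$ with
$\deg f=N$, by Lemma \ref{reduce}. By \eq{pairing},
$\LL_{\epsilon-1}(fw_\sigma,x^jw_\ts)=0$ for $j<N$. For $\beta=1,4$, therefore, $f$ is the
skew-orthogonal polynomial of degree $N$, and \eq{lax} is the system satisfied by
the half-integral or half-derivative of $fw_\sigma$. For polynomial potentials, the
problems in \cite{Little,Pierce} have the smaller size $d+2$. The larger size
$2d+2$ provides the orthogonal symmetry, and with it a tau function equal to the
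Pfaffian itself.
\er

\br
For polynomial $V$, the formula for the spectral curve in \cite{BEH1} has the
following counterpart:
\begin{equation}
\frac12\Tr\big(\DD_n^2\big)=V'^2+\epsilon V''-\frac{2N}n\;
\mathbb E\sum_{i=1}^n\frac{V'(x)-V'(x_i)}{x-x_i}\ ,
\end{equation}
where $\mathbb E$ is the average defined by \eq{partit}. Indeed, by \eq{tau} the
coefficient of $x^{-K-1}$ in $\eta_\infty=\Tr(HY_\infty^{-1}Y_\infty')$ is
$-K\partial_{u_K}\ln\tau_{IM}$ for $K\leq d+1$. The formula follows by inserting \eq{main} in the
polynomial part of \eq{trinf} and subtracting the case $n=0$.
\er

\appendix
\renewcommand{\theequation}{\Alph{section}-\arabic{equation}}
\section{Appendix}\label{A}
This appendix contains the proof of Thm.~\ref{thsystem}. The exponents are generic
until the last step.

\medskip\noindent{\bf The diagonal blocks.}
We have $(gw_{1/2})'=\big(Bg'-(A+\frac12B')g\big)w_{3/2}$, and $A+\frac12B'$ is prime to
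$B$. So every $fw_{3/2}$ has the form $hw_{1/2}+(gw_{1/2})'$ with polynomials $h,g$.
Therefore $I^s(fw_{3/2})\in\NN$ for $s\geq\frac32$, and \eq{multx} gives
$B\widehat\NN\subset\NN$. It follows that any basis $\Phi$ of $\NN$ satisfies
\begin{equation}
\Phi'=\cA\,\Phi\ ,\qquad\dd\Phi=\cB\,\Phi\ ,
\end{equation}
with $B\cA$ and $B\cB$ polynomial.

Consider the vectors $I^{\sigma+1}(fw_{\sigma+1})\in\NN$ with $\deg f\leq r$. By \eq{lead}
they are $\mathcal O(1)\Lambda_\sigma$, and they form a space of dimension $r+1$. By
Prop.~\ref{basis}, this is the linear span of the rows of $\Phi_\sigma$. We may
therefore compute the invariants of $\cA_\sigma=\Phi_\sigma'\Phi_\sigma^{-1}$ by regarding it as
an operator on the polynomials $f(y)$ of degree $\leq r$, with $x$ as a parameter.

Let $\delta f(y):=(f(y)-f(x))/(y-x)$. This operator is nilpotent, and
\begin{equation}
B(x)f(y)=f(x)B(y)+(x-y)\big(f(x)\,\delta B(y)-B(x)\,\delta f(y)\big)\ .
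\end{equation}
Multiply this identity by $w_{\sigma+1}(y)$ and apply $I^\sigma$. Using \eq{multx} and
$I^\sigma w_\sigma=-I^{\sigma+1}\big((A+\sigma B')w_{\sigma+1}\big)$, we find that $\partial_x$ acts
by
\begin{equation}
f\ \longmapsto\ -\sigma\,\delta f+\frac{f(x)}{B(x)}\,g\ ,\qquad g:=-A-\sigma B'+\sigma\,\delta B\ .
\end{equation}
This is a nilpotent operator plus one of rank one. At $y=x$ we have $g=-A$ and
$\delta g=-A'-\frac\sigma2B''$. Hence
\begin{equation}\label{trA}
\Tr\cA_\sigma=-V'\ ,\qquad\Tr\big(\cA_\sigma^2\big)=V'^2+\frac{2\sigma A'+\frac14B''}B\ .
\end{equation}

\medskip\noindent{\bf Rationality.}
Formula (\ref{Psi0}) makes sense for any two bases $\Phi,\widetilde\Phi$ of $\NN$. If they are
multiplied on the left by unimodular polynomial matrices $R,\widetilde R$, then by \eq{selfadj} the
series $X$ changes into $RX\widetilde R^t$ minus its polynomial part. So $\Psi_0$ is
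multiplied on the left by a unimodular polynomial matrix. Together with Prop.~\ref{basis} and
$\Tr L_0=0$, this proves the last statement of the theorem. For $\beta=1,4$ the two
bases coincide and $X^t=-X$, which gives orthogonality.

For any two bases,
\begin{equation}
\DD_0=\begin{bmatrix}\cA&\cC\\0&-\widetilde\cA^t\end{bmatrix}\ ,\qquad
\cC:=X'-\cA X-X\widetilde\cA^t\ .
\end{equation}
In particular, \eq{trA} gives \eq{trD0}. Let $h$ be a polynomial such that $h\varphi_i'$ and
$h\tilde\varphi_j'$ lie in $\NN$. Then Thm.~\ref{hankel} gives
\begin{equation}\label{Cpoly}
[x^{-1}]\ h\,\cC_{ij}=-\langle h'\varphi_i,\tilde\varphi_j\rangle
-\langle h\varphi_i',\tilde\varphi_j\rangle-\langle h\varphi_i,\tilde\varphi_j'\rangle=0\ .
\end{equation}
Taking $h=x^lB$ for all $l\geq0$ shows that $B\cC$ is a polynomial. For the same $h$,
\begin{equation}
[x^{-1}]\ h\,\dd X_{ij}=\langle h\,\dd\varphi_i,\tilde\varphi_j\rangle
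+\langle\varphi_i,h\,\dd\tilde\varphi_j\rangle=[x^{-1}]\ h\,\big(\cB X+X\widetilde\cB^t\big)_{ij}\ ,
\end{equation}
so $B\,\UU_0$ is a polynomial as well. This proves condition (i) of Def.~\ref{iso}.

\medskip\noindent{\bf The finite singular points.}
Conditions (ii) and (iii) are invariant under holomorphic gauge transformations.
We may therefore take both bases to be
\begin{equation}
\psi_0=I^{1/2}w_{1/2}\ ,\qquad\psi_j=I^{3/2}(y^{j-1}w_{1/2})\ ,\quad j=1,\dots,r\ .
\end{equation}
These vectors form a basis because, by \eq{multx}, they generate the basis
$I^{1/2}(y^jw_{1/2})$, $0\leq j\leq r$, found above. For $j\geq1$ we have $\psi_j'\in\NN$.
Hence $\cA$ has poles only in row $0$, and by \eq{Cpoly} the antisymmetric matrix
$\cC$ has poles only in row $0$ and column $0$.

Fix $c\in S$. Since $\Tr\cA=-V'$, the entry $\cA_{00}$ has the same polar part as
$-V'$, of order exactly $m_c$. So the ratios $\cA_{0j}/\cA_{00}$ and $\cC_{0j}/\cA_{00}$
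are holomorphic at $c$. We make two holomorphic gauge transformations.
\begin{enumerate}
\item Replace $\psi_0$ by $\psi_0+\sum_{j\geq1}(\cA_{0j}/\cA_{00})\psi_j$. Then $\cA_{00}$ is
the only singular entry of $\cA$, and $\cC$ keeps the form just described.
\item Multiply on the left by
$\left[\begin{smallmatrix}\1&M\\0&\1\end{smallmatrix}\right]$, where the only nonzero entries of $M$ are
$M_{0j}=-M_{j0}=\cC_{0j}/\cA_{00}$, $j\geq1$. This replaces $\cC$ by $\cC+M'-\cA M-M\cA^t$, which is
regular.
\end{enumerate}
In the new gauge $\DD_0=-V'H+K$, with $K$ holomorphic at $c$.

A formal solution $\Psi_c=Y_c\,\e^{-VH}$ must satisfy $Y_c'+V'[H,Y_c]=KY_c$. On the
entries of $Y_c$, the left side acts by the operators $\partial_x+jV'$ with $|j|\leq2$.
Each of these has a right inverse on $\C[[x-c]]$ that raises the order of vanishing.
(At a simple point this uses $2a_c\notin\Z$.) Iteration starting from $Y_c=\1$
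therefore produces a solution, whose coefficients are holomorphic in the parameters.

The two equations (\ref{lax}) are compatible, so
$\Psi_c^{-1}(\UU_0\Psi_c-\dd\Psi_c)$ is independent of $x$. Its $(i,j)$ entry is a
Laurent series in $x-c$ times $\e^{(H_i-H_j)V}$. Such a product can be a nonzero constant only if
$H_i=H_j$, so the matrix commutes with $H$. It follows that, with $H_c:=Y_cHY_c^{-1}$,
\begin{equation}\label{regular}
\DD_0+H_cV'\qquad\hbox{and}\qquad\UU_0+H_c\,\dd V\qquad\hbox{have no pole at }c\ .
\end{equation}
This is (ii). At a simple point $\dd V+V'\dd c$ is regular, and (iii) follows.

\medskip\noindent{\bf Admissible exponents.}
Apart from (ii), each assertion of the theorem states that certain
coefficients vanish, and these are holomorphic in the exponents. These assertions therefore hold for all
admissible exponents. Likewise, at an irregular point the leading coefficient of
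$\DD_0$ always has characteristic polynomial $\lambda^{2r}(\lambda^2-u_c^2)$.

At a pole of order $\geq2$, a system splits formally into blocks corresponding to the
distinct eigenvalues of its leading coefficient \cite[\S11]{Wasow}. The projectors
onto the blocks are unique, and their coefficients, which are found by a linear recursion, are
holomorphic in the exponents. Define $H_c$ as the projector for $u_c$ minus the
projector for $-u_c$. Then (\ref{regular}) persists by continuation. In the split
gauge it says that $\DD_0+V'H$ is regular and block diagonal, which gives (ii).
Q.E.D.

\section{Appendix}\label{B}
Here we prove the two statements about tau functions. We write
$\eta_c:=\Tr(HY_c^{-1}Y_c')$ for $c\in S\cup\{\infty\}$. Note that the expansion of
$\dd V$ at infinity has no constant term, so that $\res_{x=\infty}x^{-1}\dd V=0$.

\medskip\noindent{\bf Proof of Prop.~\ref{tau0}.}
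First let the exponents be generic, so that $Y_c$ exists at the simple points too.
At every $c\in S$,
\begin{equation}\label{trc}
\Tr\big(\DD^2\big)=2V'^2-2V'\eta_c+\mathcal O(1)\ ,
\end{equation}
while at infinity
\begin{equation}\label{trinf}
\Tr\big(\DD^2\big)=2V'^2-2V'\Big(\frac{\Tr(HL)}x+\eta_\infty\Big)+\frac{\Tr(L^2)}{x^2}
+\mathcal O(x^{-3})\ .
\end{equation}
We have $\widehat Y_c=Y_c\,\e^{-(V-V_c)H}$, up to a power of $x^H$ at infinity. Using this,
and \eq{trc} at the simple points, we can write \eq{tau} as
\begin{equation}\label{split}
\dd\ln\tau_{IM}=\sum_c\res_{x=c}\eta_c\,\dd V-2\sum_c\res_{x=c}(V-V_c)'\,\dd V_c\ .
\end{equation}
Here and below, sums of residues run over $S\cup\{\infty\}$. For $c<c'$, integration
by parts and the residue theorem give
\begin{equation}
\dd\res_{x=c}V_c'\,V_{c'}=-\res_{x=c}V_{c'}'\,\dd V_c-\res_{x=c'}V_c'\,\dd V_{c'}\ .
\end{equation}
So the second term of \eq{split} accounts for the exponential factor in $\mathcal F^2$.

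For the first term, compare eqs.~(\ref{trc}) and (\ref{trinf}) with \eq{trD0}, using
$\Tr(HL_0)=-\epsilon r$ and $\Tr(L_0^2)=\frac12r(r+1)$. This gives
\begin{equation}
\begin{aligned}
\eta_c&=-\frac{\epsilon A'+\frac14B''}A+\mathcal O\big((x-c)^{m_c}\big)\ ,\\
\eta_\infty&=-\frac{\epsilon A'+\frac14B''}A+\frac{\epsilon r}x+\frac{r(r+1)}{4x^2V'}
+\mathcal O(x^{-d-3})\ .
\end{aligned}
\end{equation}
Neither the error terms nor $\epsilon r/x$ contribute to the residues. Since
$V'(\xi_j)=0$, the residue theorem gives
\begin{equation}\label{Eterm}
-\sum_c\res_{x=c}\frac{A'}A\,\dd V=\sum_j(\dd V)(\xi_j)=-\dd\ln\mathcal E\ .
\end{equation}
To evaluate the terms containing $B''$, put $z=x-c$. Then
\begin{equation}
\frac{B''}B=\frac{m_c(m_c-1)}{z^2}+\frac{2m_c}z\sum_{c'\in S\setminus\{c\}}\frac{m_{c'}}{c-c'}+\mathcal O(1)\ ,
\qquad\frac{\dd V}{V'}=-\dd c-\frac{z\,\dd u_c}{(m_c-1)u_c}+\mathcal O(z^2)\ ,
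\end{equation}
where at a simple point the second expansion is replaced by $-\dd c+\mathcal O(z)$. At
infinity, $B''/B=b(b-1)x^{-2}+\dots$ and $\dd V/V'=x\,\dd u/((d+1)u)+\dots$. (For $d=-1$
this ratio is bounded, and infinity does not contribute.) Since
$r(r+1)-b(b-1)=(d+1)(b+r)$, the remaining terms add up to
\begin{equation}
\frac14\,\dd\ln\Big(u^{-(b+r)}\prod_{c\in S}u_c^{m_c}\prod_{c<c'<\infty}(c-c')^{2m_cm_{c'}}\Big)\ .
\end{equation}
This proves the formula for generic exponents.

At an irregular point, the term in \eq{tau} equals
$\res_{x=c}\big(\Tr(\DD_0H_c)+2V_c'\big)\dd V_c$. Hence $\dd\ln\tau_{IM,0}$ is holomorphic in
the exponents, and the formula extends to all admissible ones. Only the case $a_c=0$
at a simple point needs comment, because one root $\xi_j$ then equals $c$. The
contribution of a simple point to the left side of \eq{Eterm} is
$A'(c)\,\dd c/B'(c)$. This is holomorphic at $a_c=0$, where it equals $V'(c)\,\dd c$.
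That is exactly the term which the motion of the root $\xi_j=c$ adds to
$-\dd\ln\mathcal E$. Q.E.D.

\medskip\noindent{\bf Proof of Prop.~\ref{JMprop}.}
Write $Y=Y_\infty$. Let $\HH$ be the space of rows of Laurent series in $x^{-1}$, let
$\HH_0$ consist of those that are $\mathcal O(x^{-1})$, and let $\HH_k:=\HH_0x^k$. Then
$\HH=W\oplus\HH_0$. Denote the projections onto the two summands by $Q$ and $P$. Up to
sign, $\Delta_k$ is the determinant, in the monomial bases, of
\begin{equation}
P:\ \HH_k/(\HH_k\cap\HH_0)\longrightarrow\HH_0/(\HH_k\cap\HH_0)\ .
\end{equation}
Hence $\Delta_k\neq0$ if and only if $\HH=W\oplus\HH_k$. In that case, denote the new
projections by $\widetilde Q$ and $\widetilde P$. The vectors $\widetilde Q(x^{k_i}e_i)$ are then
the rows of the unique matrix $RY$ of the required form. Conversely, any such $R$ has
polynomial determinant $1+\mathcal O(x^{-1})$, so $\det R=1$ and $\HH=W\oplus\HH_k$. Since $R^{-1}$ is a polynomial, the
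conditions of Def.~\ref{iso} are preserved.

Let $\zeta:=\dd Y\,Y^{-1}$, so that $\UU=\zeta-YHY^{-1}\dd V$. When $\Psi$ is replaced by
$R\Psi$, conditions (ii) and (iii) show that the term of \eq{tau} at each $c\in S$ changes by
$-\res_{x=c}\Tr(R^{-1}R'\,\UU)$. The term at infinity changes by
$-\res_{x=\infty}\Tr\big(R^{-1}R'(\UU-\zeta)\big)$. By the residue theorem,
\begin{equation}\label{ratio}
\dd\ln\frac{\tau_{IM}(R\Psi)}{\tau_{IM}(\Psi)}=\res_{x=\infty}\Tr\big(R^{-1}R'\zeta\big)\ .
\end{equation}

It remains to show that this equals $\dd\ln\Delta_k$. Let $\Xi$ be the operator of right
multiplication by $Y^{-1}\dd Y$. For a fixed $v\in\HH$, the vector $\dd(Qv)=-\dd(Pv)$
lies in $\HH_0$ and is congruent to $\Xi Qv$ modulo $W$. So $\dd P=-P\,\Xi\,Q$. The inverse
of $P|_{\HH_k}$ is $\widetilde P|_{\HH_0}$, and $\widetilde PP=\widetilde P$. Moreover
$Q\widetilde P=Q-\widetilde Q$ has finite rank. Therefore
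\begin{equation}
\dd\ln\Delta_k=-\Tr\big(\widetilde P\,\Xi\,Q\widetilde P\big)=\Tr\big(\Xi\,(\widetilde Q-Q)\big)\ .
\end{equation}
Write the elements of $\HH$ as $pY$, and let $(\cdot)_+$ denote the polynomial part. Then
$\Xi$, $Q$ and $\widetilde Q$ send $p$ to $p\zeta$, $p_+$ and $(pR^{-1})_+R$ respectively. Thus
\begin{equation}
(\widetilde Q-Q)p\,(x)=[y^{-1}]\ p(y)\,\frac{R^{-1}(y)R(x)-\1}{y-x}\ .
\end{equation}
The kernel is a polynomial in $x$ and $y$, equal to $-R^{-1}R'$ on the diagonal. Hence
$\dd\ln\Delta_k=-[x^{-1}]\Tr(R^{-1}R'\zeta)$, which is the right side of \eq{ratio}. Q.E.D.

\end{document}
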